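\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{The question of M\'esz\'aros}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Fourth moments of conditional kernels and the locality of determinantal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
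\maketitle

\begin{abstract}
Theorem \ref{thm-conv} answers a question of M\'esz\'aros. It shows that the entropy per site of a determinantal measure is continuous for a sequentially compact notion of convergence of kernels which uses no auxiliary graph and ignores all small entries. The proof rests on Lemma \ref{key}, a fourth moment estimate for the martingale of conditional kernels. The same method shows that entrywise close kernels give measures close in the transport distance (Theorem \ref{thm-stab}). For kernels bounded away from $0$ and $1$, it also determines the mutual information between two sets up to a constant factor (Theorem \ref{thm-info}). In particular, a stationary determinantal process on $\Z$ with symbol $\eps\le f\le 1-\eps$ is weak Bernoulli if and only if $\sum_{n\ge1} n|\hat f(n)|^4<\infty$.
\end{abstract}

\section{Introduction}

\subsection{Fourier minors on the quadratic residues have almost maximal entropy}

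Let $q$ be an odd prime and let $\Lambda\subset\Z/q\Z$. By the Cauchy--Binet formula,
\[
\PP_\Lambda(S)=q^{-|\Lambda|}\,\big|\det\big(e^{2\pi i x\lambda/q}\big)_{x\in S,\,\lambda\in\Lambda}\big|^2,
\qquad S\subset \Z/q\Z,\quad |S|=|\Lambda|,
\]
is a probability measure. It is determinantal, with kernel $K_\Lambda(x,y)=q^{-1}\sum_{\lambda\in\Lambda}e^{2\pi i\lambda(x-y)/q}$. Here is what our results give in one special case.

\begin{theorem}\label{thm-paley}
Let $\Lambda$ be the set of nonzero squares and let $q\to\infty$. The entropy of $\PP_\Lambda$ is $q\log 2-o(q)$. Moreover, a sample of $\PP_\Lambda$ can be coupled with a uniformly random subset of $\Z/q\Z$ so that their symmetric difference has expected size $o(q)$.
\end{theorem}

Indeed, $K_\Lambda(x,x)=(q-1)/(2q)$, and Gauss sums give $|K_\Lambda(x,y)|\le q^{-1/2}$ for $x\ne y$. The two assertions therefore follow from Corollary \ref{cor-max} and from Theorem \ref{thm-stab}, applied to $K_\Lambda$ and the scalar kernel $1/2$.

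As operators, these two kernels are far apart. Since $K_\Lambda$ is a projection, their distance is $1/2$ in every normalized Schatten norm. About half of the squared norm of each row of $K_\Lambda$ is carried by entries that tend to zero. Our theme is that, for any kernel, such entries have a negligible effect on the measure, even when their Hilbert--Schmidt norm is large.

\subsection{Overview of the results}

\subsubsection{Limits of the entropy}

Lyons \cite{L05} proved that the logarithm of the number of spanning trees, divided by the number of vertices, converges along Benjamini--Schramm convergent sequences of connected graphs of bounded average degree. That logarithm is the entropy of a determinantal measure.

M\'esz\'aros \cite{M} extended the theorem to general projections $K_n$. He assumes that the ground sets carry graphs $G_n$ of bounded degree and that the pairs $(G_n,K_n)$ converge. He also assumes \emph{tightness}: on average and uniformly in $n$, almost all of the squared norm of a row of $K_n$ lies within a bounded distance of the diagonal. The graphs play no role in the definition of the entropy, and the introduction of \cite{M} raises the following problem.

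\begin{question}
Is there a notion of convergence of projection matrices, without any additional graph structure, for which the normalized entropy of the determinantal measure is continuous?
\end{question}

The kernels of Theorem \ref{thm-paley} are not tight for any choice of the graphs. We show that it suffices to ask for convergence of the local statistics of those entries that stay bounded away from zero. Every sequence of kernels has a subsequence with this property, and no tightness is needed. This follows from a uniform statement, Theorem \ref{thm-local}: for \emph{every} kernel, the entropy is close to a sum of terms, each computed from a submatrix of bounded size.

\subsubsection{Entrywise stability}

For stationary processes, Lyons and Steif \cite{LS} bounded Ornstein's $\bar d$-distance by the $L^1$-distance between the symbols. Lyons and Thom \cite{LT} obtained bounds in terms of the trace norm on sofic groups. Theorem \ref{thm-stab} replaces the trace norm by the entrywise $\ell^4$-norm, and hence by the largest entry, at the price of a logarithmic modulus of continuity.

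The theorem also covers sparse processes, where the error is measured per particle. In that regime, M\'esz\'aros and Peled \cite{MP} recently coupled a class of determinantal processes, including spanning trees of regular graphs of large degree, with $1$-out processes, and found the asymptotics of their entropy. Their comparison is of a different kind and is not contained in ours.

\subsubsection{Mutual information and the weak Bernoulli property}

Stationary determinantal processes on $\Z$ are isomorphic to Bernoulli shifts \cite{LS}, and invariant ones on any countable group are factors of i.i.d.\ processes \cite{OAI}. These results do not decide when the process is weak Bernoulli, that is, absolutely regular.

The sufficient condition known to us is $\sum n|\hat f(n)|^2<\infty$, which goes back to Shirai and Takahashi \cite{ST}. For symbols bounded away from $0$ and $1$, Fan, Liao and Qiu \cite{FLQ} showed that it characterizes the stronger property of $\psi$-mixing. For the same class of symbols we find the exact criterion for the weak Bernoulli property, in which the exponent $2$ becomes $4$. Since the covariance at distance $n$ is $-|\hat f(n)|^2$, this matches the classical criterion for Gaussian sequences \cite{IR}.

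\subsubsection{The martingale of conditional kernels}

Our starting point is the idea of Bufetov, Qiu and Shamov \cite{BQS}, which in the discrete setting originates with Benjamini, Lyons, Peres and Schramm \cite{BLPS} and Lyons \cite{L03}. The kernel $K^{[X,B]}$ of the process conditioned on its configuration in $B$ is a martingale in $B$. Their variance estimate bounds the influence of $B$ on a site $x$ by $\sum_{y\in B}|K(x,y)|^2$. For $B$ the set of sites far from $x$, this is exactly the quantity that tightness makes small.

We follow \emph{fourth} moments of the same martingale while the sites are revealed in random order. The resulting differential inequalities are nonlinear at first sight. They close because every conditional kernel is a contraction.

Random orders are a standard tool in entropy theory \cite{Ki}, and are used for determinantal measures in \cite{M}. Following a functional along random conditioning is the method of localization schemes \cite{CE}. The bounded differences argument of Section \ref{sec-stab} is that of Pemantle and Peres \cite{PP}.

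\subsection{Statement of the main results}

Unless otherwise stated, $E$ is a finite set. A \emph{kernel} on $E$ is a Hermitian matrix $K$ with $0\le K\le 1$. The measure $\PP_K$ is the law of the random set $X\subset E$ such that $\PP(S\subset X)=\det (K(x,y))_{x,y\in S}$ for all $S$; see \cite{L03,L14}. We write $X_x$ for the indicator of $x\in X$, and $X_S=(X_x)_{x\in S}$. Shannon entropy and mutual information are denoted by $H$ and $I$, and $\Ent(K)=H(X)$. The letters $c,C$ stand for positive absolute constants, which may change from line to line.

The random set $R_s\subset E$ contains each site independently with probability $s$, and is independent of $X$. For $S\subset E\setminus\{x\}$ put
\[
h(x;S)=\int_0^1\E\, H(X_x\mid X_{S\cap R_s})\,ds .
\]
Here and below, entropies are computed for a fixed value of $R_s$ and then averaged. The number $h(x;S)$ depends only on the restriction of $K$ to $S\cup\{x\}$, and it decreases as $S$ grows. The chain rule, applied in the order given by independent uniform labels, yields
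\begin{equation}\label{chain}
\Ent(K)=\sum_{x\in E}h(x;E\setminus\{x\}).
\end{equation}

For an integer $\ell\ge2$, let $G_\ell$ be the graph joining distinct $x,y$ when $|K(x,y)|^2>1/\ell$. Let $N_\ell(x)$ be the set of $y\neq x$ at distance at most $\ell$ from $x$ in $G_\ell$. The rows of $K$ have norm at most $1$, so $|N_\ell(x)|\le \ell^{\ell+1}$.

\begin{theorem}\label{thm-local}
For every kernel $K$ and every $\ell\ge 2$,
\[
0\le \sum_{x\in E}h(x;N_\ell(x))-\Ent(K)\le \frac{C|E|}{(\log \ell)^{c}} .
\]
\end{theorem}

\begin{definition}\label{def-conv}
A \emph{test function} is a continuous real function $\psi$ on the compact set of $r\times r$ kernels, for some $r\ge1$, with the following property. For some $\delta>0$, we have $\psi(a)=0$ whenever the graph on $\{1,\dots,r\}$ with edges $\{ij:|a_{ij}|>\delta\}$ is disconnected. Set
\[
t(\psi,K)=\frac1{|E|}\sum_{x_1,\dots,x_r\ \mathrm{distinct}}\psi\big((K(x_i,x_j))_{i,j\le r}\big).
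\]
Kernels $K_n$ on finite sets $E_n$ \emph{converge locally} if $t(\psi,K_n)$ converges for every test function $\psi$.
\end{definition}

\begin{theorem}\label{thm-conv}
Every sequence of kernels has a locally convergent subsequence. If $(K_n)$ converges locally, then $\Ent(K_n)/|E_n|$ converges.
\end{theorem}

\begin{remark}
A tight convergent sequence in the sense of \cite{M} converges locally. Indeed, by tightness, the entries larger than $\delta$ that join distant vertices of $G_n$ have arbitrarily small density. Hence $t(\psi,K_n)$ is uniformly approximated by local statistics of $(G_n,K_n)$.
\end{remark}

A \emph{weight} for $K$ is a function $m:E\to(0,1]$ with $K(x,x)\le m_x$ for all $x$. We put $|m|=\sum_x m_x$. The choice $m\equiv1$ gives estimates per site, and the choice $m_x=K(x,x)$ gives estimates per particle. For a Hermitian matrix $A$ indexed by a subset of $E$, let
\[
\cD(A)=\sum_x\frac{|A(x,x)|^4}{m_x^3}+\sum_{x\ne y}\frac{|A(x,y)|^4}{m_xm_y}.
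\]
Let $W_1(\PP,\PP')$ be the minimum of $\E|X\triangle X'|$ over all couplings of $\PP$ and $\PP'$.

\begin{theorem}\label{thm-stab}
Let $m$ be a weight for both $K$ and $K'$, and let $0<\eta\le1/2$. If $\cD(K-K')\le\eta|m|$, then
\[
W_1(\PP_K,\PP_{K'})\le \frac{C|m|}{(\log(1/\eta))^{c}} .
\]
\end{theorem}

Since $\|K-K'\|_{\HS}^2\le4|m|$, the hypothesis holds with $\eta=5\delta^2$ whenever $\delta$ is small and $|K(x,y)-K'(x,y)|\le\delta\sqrt{m_xm_y}$ for all $x,y$.

For a measurable $f:\T^d\to[0,1]$, let $\PP^f$ be the determinantal measure on $\Z^d$ with kernel $\hat f(x-y)$. Recall that $\bar d$ is the least value of $\PP(X_0\ne X_0')$ over stationary couplings.

\begin{corollary}\label{cor-dbar}
If $\sup_n|\hat f(n)-\hat g(n)|\le\delta\le1/2$, then $\bar d(\PP^f,\PP^g)\le C(\log(1/\delta))^{-c}$.
\end{corollary}

For disjoint sets $U,V$, let $\beta(U,V)\in[0,1]$ be the total variation distance between the law of $(X_U,X_V)$ and the product of its two marginals.

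\begin{theorem}\label{thm-info}
Let $K$ be a kernel on a finite or countable set, let $U,V$ be disjoint subsets, and put $Q=\sum_{x\in U,\,y\in V}|K(x,y)|^4\in[0,\infty]$. Then
\[
I(X_U;X_V)\ge Q\qquad\text{and}\qquad \beta(U,V)\ge 1-64/Q .
\]
If $\eps\le K\le1-\eps$ for some $\eps>0$, then also $I(X_U;X_V)\le C_\eps Q$, where $C_\eps$ depends only on $\eps$.
\end{theorem}

A stationary process on $\Z$ is \emph{weak Bernoulli} if $\beta((-\infty,0],[n,\infty))\to0$ as $n\to\infty$.

\begin{corollary}\label{cor-WB}
Let $f:\T\to[0,1]$ be measurable. If $\PP^f$ is weak Bernoulli, then $\sum_{n\ge1}n|\hat f(n)|^4<\infty$. The converse holds if $\eps\le f\le1-\eps$ for some $\eps>0$.
\end{corollary}

\begin{corollary}\label{cor-max}
Along any sequence of kernels, $\Ent(K)=\sum_xH(X_x)-o(|E|)$ if and only if $\sum_{x\ne y}|K(x,y)|^4=o(|E|)$.
\end{corollary}

\subsubsection{The fourth moment lemmata}

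Let $m$ be a weight for $K$, let $M$ be the diagonal matrix with entries $m_x$, and let $0<\eps\le1/2$. We call $K$ \emph{$\eps$-regular} if $\eps M\le K\le 1-\eps$. Every configuration then has positive probability. The conditional kernel on $B^c=E\setminus B$ is the Schur complement
\begin{equation}\label{schur}
K^{[X,B]}=K_{B^c,B^c}-K_{B^c,B}\,\big(K_{B,B}-\chi_{B\setminus X}\big)^{-1}K_{B,B^c},
\end{equation}
where $\chi_S$ is the coordinate projection onto $S$. For a pseudometric $\varphi$ on $E$ and a matrix $K$ indexed by a subset of $E$, set
\[
\cE_\varphi(K)=\sum_{x,y}\varphi(x,y)\frac{|K(x,y)|^4}{m_xm_y}.
\]

\begin{lemma}[Fourth moments of conditional kernels]\label{key}
Let $K$ be $\eps$-regular, let $X\sim\PP_K$, and put $\gamma(\eps)=24\eps^{-7}$. For every pseudometric $\varphi$ and every $0\le s<1$,
\[
\sum_{x\ne y}\frac{\varphi(x,y)}{m_xm_y}\,\E\big|K^{[X,\,R_s\setminus\{x,y\}]}(x,y)\big|^4\le(1-s)^{-\gamma(\eps)}\,\cE_\varphi(K).
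\]
\end{lemma}

For a Hermitian matrix $A$, let $A^{[X,B]}$ be the derivative of $(K+uA)^{[X,B]}$ at $u=0$, with $X$ held fixed.

\begin{lemma}[Fourth moments of their derivatives]\label{key2}
Let $K$ be $\eps$-regular and let $X\sim\PP_K$. With $\gamma'(\eps)=C\eps^{-C}$, we have
\[
\E\,\cD\big(A^{[X,R_s]}\big)\le(1-s)^{-\gamma'(\eps)}\,\cD(A)
\]
for every Hermitian $A$ and every $0\le s<1$.
\end{lemma}

\section{Conditional kernels and random revealing}

In \S\S\ref{sec-step}--\ref{sec-reveal} the kernel $K$ is $\eps$-regular, and we abbreviate $K^{[X,B]}$ to $K^B$.

\subsection{Conditioning on one site}\label{sec-step}

Given $X_B$, the set $X\setminus B$ is determinantal with kernel $K^B$; see \cite{L03,BQS}. Let $z\notin B$ and put $p=K^B(z,z)=\PP(X_z=1\mid X_B)$. Taking the Schur complement \eqref{schur} in two steps gives
\begin{equation}\label{step}
K^{B\cup\{z\}}(x,y)=K^B(x,y)-\xi\,K^B(x,z)K^B(z,y),\qquad \xi=\frac1{p-1+X_z}.
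\end{equation}
Given $X_B$, the variable $\xi$ has mean $0$ and variance $1/(p(1-p))$. This is the martingale property:
\begin{equation}\label{mart}
\E\big[K^{B'}(x,y)\mid X_B\big]=K^B(x,y)\qquad\text{for } B\subset B'\subset E\setminus\{x,y\}.
\end{equation}

\begin{lemma}\label{lem-reg}
For all $B$ and $X$, we have $\eps M\le K^B\le1-\eps$ on $B^c$, and $K^B(x,x)\le m_x/\eps$ for $x\notin B$.
\end{lemma}

\begin{proof}
We prove the first claim by induction on $|B|$, using \eqref{step}. A Schur complement inherits any diagonal lower bound of the matrix. If $X_z=1$, the new kernel is a Schur complement of $K^B$, and it is at most the restriction of $K^B$. If $X_z=0$, the same holds with both kernels replaced by their complements to $1$. In either case both bounds persist.

Next, put $L=K(1-K)^{-1}$, so that $L\le K/\eps$. Then $\PP(X=S)=\det(1-K)\det L_{S,S}$. By Fischer's inequality, adding $x$ to $S$ multiplies this probability by at most $L(x,x)\le m_x/\eps$. Thus $\PP(X_x=1\mid X_{E\setminus\{x\}})\le m_x/\eps$, and averaging gives the second claim.
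\end{proof}

For fixed $B$ and $X_B$, we use the normalized quantities
\[
\kappa_{xy}=\frac{K^B(x,y)}{\sqrt{m_xm_y}},\qquad \zeta=m_z\xi .
\]
In these terms, \eqref{step} replaces $\kappa_{xy}$ by $\kappa_{xy}-\zeta\kappa_{xz}\kappa_{zy}$. Lemma \ref{lem-reg} and the inequality $(K^B)^2\le K^B$ give
\begin{equation}\label{ward}
|\kappa_{xy}|\le\eps^{-1},\qquad \sum_{y\notin B}|\kappa_{xy}|^2m_y\le\eps^{-1}.
\end{equation}
Since $\eps m_z\le p\le1-\eps$, we also have, conditionally on $X_B$,
\begin{equation}\label{zeta}
|\zeta|\le\eps^{-1},\qquad \E\zeta=0,\qquad \E\zeta^2\le\eps^{-2}m_z,\qquad \E\zeta^4\le\eps^{-4}m_z .
\end{equation}

\subsection{Information between two sites}

The next lemma explains why fourth moments are the relevant ones.

\begin{lemma}\label{lem-two}
If $x\ne y$ and $B\subset B'\subset E\setminus\{x,y\}$, then
\[
I(X_x;X_y\mid X_B)\le\frac{\E|K^{B'}(x,y)|^4}{\eps^4m_xm_y}.
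\]
\end{lemma}

\begin{proof}
Relative entropy is at most the $\chi^2$-divergence. So two indicators with means $p,p'$ and covariance $\sigma$ have mutual information at most $\sigma^2/(p(1-p)p'(1-p'))$. Given $X_B$, the covariance of $X_x$ and $X_y$ is $-|K^B(x,y)|^2$. Together with Lemma \ref{lem-reg}, this proves the claim for $B'=B$. The general case follows from \eqref{mart} and Jensen's inequality.
\end{proof}

\subsection{The revealing process}\label{sec-reveal}

Give each site an independent exponential clock of rate $1$, and let $B_t$ be the set of sites whose clocks have rung by time $t$. Then $B_t$ has the law of $R_s$ with $s=1-e^{-t}$.

The pair $(B_t,X_{B_t})$ is a finite Markov chain. Each $z\notin B$ is added at rate $1$, and receives the value $1$ with probability $K^B(z,z)$. Let $\cL$ be the generator of this chain. If a nonnegative function $\Phi$ of the state satisfies $\cL\Phi\le\gamma\Phi$, then Gr\"onwall's lemma gives
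\begin{equation}\label{gronwall}
\E\,\Phi(R_s,X_{R_s})\le(1-s)^{-\gamma}\,\Phi(\emptyset).
\end{equation}

To estimate the generator we use the following inequality for complex numbers:
\begin{equation}\label{quartic}
|a+b|^4-|a|^4\le4|a|^2\operatorname{Re}(\bar ab)+8|a|^2|b|^2+3|b|^4 .
\end{equation}
It follows by expanding the left side and using $4|a||b|^3\le2|a|^2|b|^2+2|b|^4$.

\subsection{Regularization by noise}\label{sec-noise}

Let $K$ be any kernel and $X\sim\PP_K$. Suppose that, given $X$, the indicators $Y_x$ are independent with means $\lambda X_x+d_x$, where $\lambda,d_x\ge0$ and $\lambda+d_x\le 1$. Expanding $\E\prod_{x\in S}(\lambda X_x+d_x)$ in principal minors shows that $Y$ is determinantal with kernel $\lambda K+\operatorname{diag}(d_x)$.

In particular, if $m$ is a weight for $K$, then
\[
K_\eps=(1-2\eps)K+\eps M
\]
is an $\eps$-regular kernel with the same weight, and $W_1(\PP_K,\PP_{K_\eps})\le3\eps|m|$.

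\section{Fourth moments: proof of Lemmata \ref{key} and \ref{key2}}

In both proofs we fix a state $(B,X_B)$ of the revealing process. All indices then range over $E\setminus B$.

\subsection{Proof of Lemma \ref{key}}

Put $r_{xy}=|\kappa_{xy}|^2$, $\varphi_{xy}=\varphi(x,y)$, and
\[
\Phi=\cE_\varphi(K^B)=\sum_{x,y}\varphi_{xy}r_{xy}^2m_xm_y .
\]
Revealing $z$ deletes the terms with $z\in\{x,y\}$, which only lowers $\Phi$. To the other terms we apply \eqref{quartic} with $a=\kappa_{xy}$ and $b=-\zeta\kappa_{xz}\kappa_{zy}$. The linear term has mean zero, so \eqref{zeta} gives $\cL\Phi\le8\eps^{-2}\Sigma_1+3\eps^{-4}\Sigma_2$, where
\[
\Sigma_1=\sum_{x,y,z}\varphi_{xy}\,r_{xy}r_{xz}r_{zy}\,m_xm_ym_z,\qquad
\Sigma_2=\sum_{x,y,z}\varphi_{xy}\,r_{xz}^2r_{zy}^2\,m_xm_ym_z .
\]

By \eqref{ward}, $\sum_yr_{zy}^2m_y\le\eps^{-3}$. Since $\varphi_{xy}\le\varphi_{xz}+\varphi_{zy}$, we get $\Sigma_2\le2\eps^{-3}\Phi$.

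The triangle inequality also gives $\varphi_{xy}\le\sqrt{\varphi_{xy}\varphi_{xz}}+\sqrt{\varphi_{xy}\varphi_{zy}}$. The two summands contribute equally to $\Sigma_1$. By the inequality of arithmetic and geometric means,
\[
\Sigma_1\le\sum_{x,y,z}\big(\varphi_{xy}r_{xy}^2+\varphi_{xz}r_{xz}^2\big)\,r_{zy}\,m_xm_ym_z\le2\eps^{-1}\Phi .
\]
In the last step we used \eqref{ward} to sum over $z$ in the first term and over $y$ in the second.

Thus $\cL\Phi\le22\eps^{-7}\Phi$, and \eqref{gronwall} applies. Finally,
\[
\E\big[\mathbf 1_{\{x,y\notin R_s\}}|K^{R_s}(x,y)|^4\big]=(1-s)^2\,\E\big|K^{R_s\setminus\{x,y\}}(x,y)\big|^4 ,
\]
and $22\eps^{-7}+2\le\gamma(\eps)$. \qed

\subsection{Proof of Lemma \ref{key2}}

We write $\lesssim$ for an inequality up to a factor $C\eps^{-C}$. Put $a_{xy}=A^{[X,B]}(x,y)/\sqrt{m_xm_y}$. Define a measure $\nu$ on pairs by $\nu(x,y)=m_xm_y$ for $x\ne y$, and $\nu(x,x)=m_x$. Then
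\[
\Phi:=\cD(A^{[X,B]})=\|a\|_{L^4(\nu)}^4 .
\]
By \eqref{gronwall}, it is enough to show that $\cL\Phi\lesssim\Phi$.

Differentiate \eqref{step}, noting that $\partial\xi/\partial p=-\xi^2$. We find that revealing $z\notin\{x,y\}$ adds to $a_{xy}$ the quantity
\[
J_z(x,y)=-\zeta\,(a_{xz}\kappa_{zy}+\kappa_{xz}a_{zy})+\zeta^2a_{zz}\kappa_{xz}\kappa_{zy}.
\]
Define three functions of $(x,y)$, with sums over $z\notin\{x,y\}$:
\[
b=\sum_z\E J_z,\qquad v_2=\sum_z\E|J_z|^2,\qquad v_4=\sum_z\E|J_z|^4 .
\]
By \eqref{quartic},
\[
\cL\Phi\le\int\big(4|a|^3|b|+8|a|^2v_2+3v_4\big)\,d\nu .
\]
By H\"older's inequality, it remains to prove that the $\nu$-integrals of $|b|^4$, $v_2^2$ and $v_4$ are all $\lesssim\Phi$.

\medskip
\emph{The terms $v_2$ and $v_4$.} Set
\[
w(x,y)=\sum_{z\notin\{x,y\}}m_z\Big(|a_{xz}|^4|\kappa_{zy}|^2+|\kappa_{xz}|^2|a_{zy}|^4+|a_{zz}|^4|\kappa_{xz}|^2|\kappa_{zy}|^2\Big).
\]
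By \eqref{zeta}, for $j=2,4$,
\[
v_j(x,y)\lesssim\sum_{z\notin\{x,y\}}m_z\Big(|a_{xz}\kappa_{zy}|^j+|\kappa_{xz}a_{zy}|^j+|a_{zz}\kappa_{xz}\kappa_{zy}|^j\Big).
\]
Hence $v_4\lesssim w$ by \eqref{ward}, and $v_2^2\lesssim w$ by \eqref{ward} and the Cauchy--Schwarz inequality. Moreover, \eqref{ward} gives
\[
\sum_y\nu(x,y)|\kappa_{zy}|^2\lesssim m_x,\qquad \sum_{x,y}\nu(x,y)|\kappa_{xz}|^2|\kappa_{zy}|^2\lesssim1 .
\]
Therefore $\int w\,d\nu\lesssim\Phi$.

\medskip
\emph{The drift $b$.} Since $\E\zeta=0$, we have $b=\Theta\theta$, where $\theta_z=a_{zz}\E\zeta^2/m_z$ and
\[
(\Theta\theta)(x,y)=\sum_{z\notin\{x,y\}}\kappa_{xz}\,\theta_z\,\kappa_{zy}\,m_z .
\]
As $|\theta_z|\lesssim|a_{zz}|$, it suffices to show that the linear map $\Theta:L^4(m)\to L^4(\nu)$ has norm $\lesssim1$. By the Riesz--Thorin theorem, we may check this for the exponents $\infty$ and $2$ instead.

For the exponent $\infty$, use \eqref{ward} and the Cauchy--Schwarz inequality. For the exponent $2$, regard an arbitrary $\theta$ as a diagonal matrix, and let $\Delta$ be the diagonal part of $K^B$. For $x\ne y$,
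\[
\sqrt{m_xm_y}\,(\Theta\theta)(x,y)=\big(K^B\theta K^B-\Delta\theta K^B-K^B\theta\Delta\big)(x,y).
\]
Each of these three matrices has squared Hilbert--Schmidt norm at most
\[
\|\theta K^B\|_{\HS}^2\le\sum_z|\theta_z|^2K^B(z,z)\lesssim\|\theta\|_{L^2(m)}^2 .
\]
On the diagonal, $|(\Theta\theta)(x,x)|^2\lesssim\sum_z|\kappa_{xz}|^2|\theta_z|^2m_z$. Multiplying by $m_x$ and summing over $x$ again gives $\lesssim\|\theta\|^2_{L^2(m)}$. \qed

\section{Locality of the entropy: proof of Theorems \ref{thm-local} and \ref{thm-conv}}

Throughout this section $m\equiv1$.

\begin{proof}[Proof of Theorem \ref{thm-local}]
The lower bound follows from \eqref{chain} and the monotonicity of $h$.

For the upper bound, obtain $Y$ from $X$ by flipping each indicator independently with probability $\eps\le 1/2$. Then $Y\sim\PP_{K_\eps}$. Define $h_\eps(x;S)$ from $Y$ as $h(x;S)$ was defined from $X$. Conditioning on the flips shows that $h(x;S)\le h_\eps(x;S)$. Also $\Ent(K_\eps)\le\Ent(K)+|E|\,\mathfrak h(\eps)$, where $\mathfrak h$ is the binary entropy function.

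Write $N(x)=N_\ell(x)$ for the neighbourhoods defined by the original kernel $K$, and put $F(x)=E\setminus(N(x)\cup\{x\})$. Applying \eqref{chain} to $K_\eps$, we obtain
\begin{equation}\label{err}
\sum_xh(x;N(x))-\Ent(K)\le|E|\,\mathfrak h(\eps)+\int_0^1\sum_x\E\, I\big(Y_x;Y_{F(x)\cap R_s}\mid Y_{N(x)\cap R_s}\big)\,ds .
\end{equation}
The range $s>1-\eps$ contributes at most $\eps|E|$.

Now let $s\le1-\eps$. Expand the conditional information by the chain rule over $y\in F(x)\cap R_s$. Each term has the form $I(Y_x;Y_y\mid Y_B)$ with $B\subset R_s\setminus\{x,y\}$. By Lemma \ref{lem-two}, the integrand in \eqref{err} is at most
\[
\eps^{-4}\sum_x\sum_{y\in F(x)}\E\big|K_\eps^{[Y,\,R_s\setminus\{x,y\}]}(x,y)\big|^4 .
\]
Let $d$ be the distance in $G_\ell$, and take $\varphi=\min(d/\ell,1)$. Then $\varphi(x,y)=1$ for $y\in F(x)$. So Lemma \ref{key} bounds the last display by $\eps^{-4-\gamma(\eps)}\cE_\varphi(K_\eps)$.

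We have $\varphi(x,y)|K(x,y)|^2\le1/\ell$ for all $x\ne y$. Indeed, the first factor equals $1/\ell$ on edges of $G_\ell$, and the second is at most $1/\ell$ on all other pairs. Hence
\[
\cE_\varphi(K_\eps)\le\cE_\varphi(K)\le\frac1\ell\sum_{x,y}|K(x,y)|^2\le\frac{|E|}{\ell}.
\]

The right side of \eqref{err} is therefore at most
\[
|E|\big(\mathfrak h(\eps)+\eps+\eps^{-4-\gamma(\eps)}/\ell\big).
\]
For large $\ell$, take $\eps=(\log\ell)^{-1/8}$. Then $\eps^{-4-\gamma(\eps)}=\ell^{o(1)}$, and the theorem follows with $c=1/9$. For bounded $\ell$, the trivial bound $|E|\log2$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv}]
The graph of entries larger than $\delta$ has degrees at most $\delta^{-2}$. So for fixed $x_1$, the number of nonzero terms in $t(\psi,K)$ is bounded in terms of $r$ and $\delta$. Thus $|t(\psi,K)|\le C_{r,\delta}\|\psi\|_\infty$. For given $r$ and $\delta$ the test functions form a separable space, and a diagonal argument gives a locally convergent subsequence.

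Now let $(K_n)$ converge locally. Put
\[
i(x;S)=H(X_x)-h(x;S)\in[0,\log2],\qquad j_\rho(x)=\max_{|S|\le\rho}i(x;S).
\]
For $\rho=\ell^{\ell+1}$, Theorem \ref{thm-local} and \eqref{chain} give
\[
0\le\sum_x\big(H(X_x)-j_\rho(x)\big)-\Ent(K)\le C|E|(\log\ell)^{-c}.
\]
The average of $H(X_x)$ is of the form $t(\psi,K)$ with $r=1$. It therefore suffices to show, for each fixed $\rho$, that the average of $j_\rho$ over $E_n$ converges. We do so by approximating $j_\rho$ twice, uniformly over all kernels.

The number $i(x;S)$ is a continuous function $\iota$ of the kernel restricted to $\{x\}\cup S$, with $x$ listed first. For an $r\times r$ kernel $a$ with $2\le r\le\rho+1$, let $\lambda(a)$ be the maximum, over spanning trees on $\{1,\dots,r\}$, of the smallest $|a_{ij}|$ along the tree. For $\delta>0$, the function
\[
\psi_r(a)=\iota(a)\,\min\big(1,(\lambda(a)/\delta-1)_+\big)
\]
is a test function. Let $j'(x)$ be the largest value that any $\psi_r$ takes on a tuple of distinct sites starting at $x$, with $j'(x)=0$ if there is no such tuple. Clearly $j'\le j_\rho$.

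Conversely, let $|S|\le\rho$. Let $\{x\}\cup S'$ be the component of $x$ in the graph on $\{x\}\cup S$ formed by the entries larger than $2\delta$. Replace by zero all entries between this component and $S\setminus S'$. The result is a kernel under which the two parts are independent, and no entry has moved by more than $2\delta$. By the uniform continuity of $\iota$,
\[
i(x;S)\le i(x;S')+\omega_\rho(\delta)\le j'(x)+\omega_\rho(\delta),
\]
where $\omega_\rho(\delta)\to0$ as $\delta\to0$. So $j'$ approximates $j_\rho$ uniformly.

Next, for an integer $k\ge1$, let $\Psi(x)$ be the sum of the values $\psi_r^k$ over $2\le r\le\rho+1$ and over all tuples of distinct sites starting at $x$. At most $D=D(\rho,\delta)$ terms are nonzero, so
\[
j'\le\Psi^{1/k}\le D^{1/k}j'.
\]
Hence $\Psi^{1/k}$ approximates $j'$ uniformly as $k\to\infty$.

Finally, expand an integer power of $\Psi(x)$, and group the terms according to which sites coincide. All the tuples contain $x$, and a union of connected graphs with a common vertex is connected. So the average of this power is a finite sum of quantities $t(\psi,K_n)$, and it converges. Since $\Psi$ is uniformly bounded, the Weierstrass theorem shows that the average of $\Psi^{1/k}$ converges too.
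\end{proof}

\section{Entrywise stability: proof of Theorem \ref{thm-stab}}\label{sec-stab}

We use the domination theorem of Lyons and of Borcea, Br\"and\'en and Liggett \cite{L03,BBL}; see also \cite{L14}. If $K_1\le K_2$ are kernels, then $\PP_{K_1}$ and $\PP_{K_2}$ have a coupling in which the first set is contained in the second. In particular, $W_1(\PP_{K_1},\PP_{K_2})\le\operatorname{tr}(K_2-K_1)$.

\begin{lemma}\label{lem-der}
Let $K$ be $\eps$-regular, let $A$ be Hermitian, and let $x_1,\dots,x_n$ be distinct sites. Let $F$ be a function of $X_{x_1},\dots,X_{x_n}$ that is $1$-Lipschitz for the Hamming distance. With $B_i=\{x_1,\dots,x_{i-1}\}$,
\[
\Big|\frac d{du}\Big|_{u=0}\E_{K+uA}F\Big|\le2\sum_{i=1}^n\E_K\big|A^{[X,B_i]}(x_i,x_i)\big| .
\]
\end{lemma}

\begin{proof}
Write the probability of a configuration as the product of its successive conditional probabilities, and differentiate. The derivative in question equals
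\[
\sum_i\E_K\Big[A^{[X,B_i]}(x_i,x_i)\,\big(\E_K[F\mid X_{B_i},X_{x_i}=1]-\E_K[F\mid X_{B_i},X_{x_i}=0]\big)\Big].
\]
Put $p=K^{B_i}(x_i,x_i)$, and let $v$ be the off-diagonal part of the column of $K^{B_i}$ at $x_i$. By \eqref{step}, the two conditional kernels differ by the positive matrix $vv^*/(p(1-p))$. Its trace is at most $1$, because $\|v\|^2\le p-p^2$. So the two conditional laws can be coupled with at most one expected discrepancy outside $x_i$. Each difference of conditional expectations is therefore at most $2$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
Put $A=K'_\eps-K_\eps$ and $K_{(u)}=K_\eps+uA$ for $0\le u\le1$. All these kernels are $\eps$-regular with weight $m$, and $\cD(A)\le\eta|m|$.

Let $F$ be $1$-Lipschitz. Give the sites independent uniform labels in $[0,1]$, and realize $R_s$ as the set of sites with label below $s$. Put $\widetilde F(X)=F(X\cap R_{1-\eps})$. Under each $K_{(u)}$, averaging also over the labels, we have $\E|F-\widetilde F|\le\eps|m|$.

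For fixed labels, apply Lemma \ref{lem-der} to $\widetilde F$ at the kernel $K_{(u)}$, listing $R_{1-\eps}$ by increasing label. Averaging over the labels gives
\begin{align*}
\Big|\frac d{du}\E_{K_{(u)}}\widetilde F\Big|
&\le2\int_0^{1-\eps}\sum_x\E\big|A^{[X,\,R_s\setminus\{x\}]}(x,x)\big|\,ds\\
&=2\int_0^{1-\eps}\E\sum_{x\notin R_s}\big|A^{[X,R_s]}(x,x)\big|\,\frac{ds}{1-s}.
\end{align*}
By H\"older's inequality, the last sum is at most $|m|^{3/4}\cD(A^{[X,R_s]})^{1/4}$. By Lemma \ref{key2}, the derivative is then at most $2\eps^{-1-\gamma'(\eps)/4}\eta^{1/4}|m|$.

Integrate over $u$, and use Kantorovich duality together with \S\ref{sec-noise}. This yields
\[
W_1(\PP_K,\PP_{K'})\le\big(8\eps+2\eps^{-1-\gamma'(\eps)/4}\eta^{1/4}\big)|m| .
\]
For small $\eta$, take $\eps=(\log(1/\eta))^{-c}$, with $c$ so small that $\gamma'(\eps)\log(1/\eps)=o(\log(1/\eta))$. For the remaining values of $\eta$, the trivial bound $W_1\le2|m|$ suffices.
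\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dbar}]
By Parseval's identity, $\sum_n|\hat f(n)-\hat g(n)|^4\le\delta^2$. So Theorem \ref{thm-stab} applies, with $m\equiv1$ and $\eta=\delta^2$, to the restrictions of the two kernels to any cube. Translate the resulting coupling so that a uniformly chosen point of the cube is at the origin. Any weak limit along growing cubes is a stationary coupling with the required bound.
\end{proof}

\section{Mutual information: proof of Theorem \ref{thm-info} and its corollaries}

Both $I(X_U;X_V)$ and $\beta(U,V)$ are suprema of the same quantities over finite subsets of $U$ and $V$. We may thus assume that $E=U\cup V$ is finite. We take $m\equiv1$.

\subsection{The upper bound}

Put $s=1-\eps$ and $\widetilde K=(K-\eps/2)/s$. This kernel is $(\eps/2)$-regular. Let $Z\sim\PP_{\widetilde K}$. By \S\ref{sec-noise}, we obtain $X\sim\PP_K$ by copying $Z$ on $R_s$ and tossing fair coins elsewhere. The sets $R_s\cap U$ and $R_s\cap V$, the coins and $Z$ are independent. Hence the data processing inequality gives
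\[
I(X_U;X_V)\le\E\,I(Z_{U\cap R_s};Z_{V\cap R_s}).
\]

Apply the chain rule in both arguments. There is one term for each pair $x\in U\cap R_s$, $y\in V\cap R_s$. It has the form $I(Z_x;Z_y\mid Z_B)$ with $B\subset R_s\setminus\{x,y\}$.

Let $\varphi$ be the pseudometric equal to $1$ between $U$ and $V$, and to $0$ within each of them. Lemmata \ref{lem-two} and \ref{key} give
\[
I(X_U;X_V)\le(2/\eps)^4\,\eps^{-\gamma(\eps/2)}\,\cE_\varphi(\widetilde K),\qquad \cE_\varphi(\widetilde K)=2s^{-4}Q .
\]
This is the required bound.

\subsection{The lower bounds}

Now $K$ is arbitrary. Put $\overline X_x=X_x-K(x,x)$. Let $w(x,y)=|K(x,y)|^2$ on $U\times V$, and $w=0$ elsewhere. Then $\|w\|_{\HS}^2=Q$. The row and column sums of $w$ are at most $1/4$, so $\|w\|\le1/4$.

Let $\PP_0$ be the product of the laws of $X_U$ and $X_V$. It is determinantal, with kernel $K_{U,U}\oplus K_{V,V}$. The statistic
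\[
S=\sum_{x,y}w(x,y)\overline X_x\overline X_y
\]
has mean $-Q$ under $\PP_K$, and mean $0$ under $\PP_0$.

Determinantal measures are negatively associated \cite{L03}. With Hoeffding's lemma, this gives $\E e^{\theta\cdot\overline X}\le e^{|\theta|^2/8}$ when all coordinates of $\theta$ have the same sign. Splitting $\theta$ by sign and using the Cauchy--Schwarz inequality, we get $\E e^{\theta\cdot\overline X}\le e^{|\theta|^2/4}$ for every real $\theta$.

Apply this bound first to $X_U$ and then to $X_V$. With an independent standard Gaussian vector $g$,
\[
\E_0e^{-4S}\le\E\,e^{4|w\overline X|^2}=\E\,e^{\sqrt8\,g\cdot w\overline X}\le\E\,e^{2|w^Tg|^2}=\det(1-4ww^T)^{-1/2}\le e^{8Q/3}.
\]
The last step uses $-\frac12\log(1-t)\le\frac23t$ for $0\le t\le\frac14$. The variational formula for relative entropy now gives
\[
I(X_U;X_V)\ge-4\,\E_KS-\log\E_0e^{-4S}\ge 4Q-\tfrac83Q\ge Q .
\]

For the total variation distance we need a variance estimate.

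\begin{lemma}\label{lem-var}
For any kernel $K$ and any real matrix $w$, we have $\Var\big(\sum w(x,y)\overline X_x\overline X_y\big)\le8\|w\|_{\HS}^2$.
\end{lemma}

\begin{proof}
Put $T_{ij}=K$ for $i\le j$, and $T_{ij}=K-1$ for $i>j$. These matrices are contractions. For any sites $x_1,\dots,x_n$, distinct or not,
\[
\E\prod_iX_{x_i}=\det\big(T_{ij}(x_i,x_j)\big)_{i,j\le n}.
\]
For distinct sites this is the definition of $\PP_K$. If $i<j$ are consecutive occurrences of the same site, then row $i$ minus row $j$ is the $i$th unit vector. So the index $i$ can be deleted on both sides, and the formula follows by induction.

Centering the variables replaces the diagonal by zero. The second moment of our sum is therefore
\[
\sum_{\sigma}\operatorname{sgn}(\sigma)\sum_{x_1,\dots,x_4}w(x_1,x_2)w(x_3,x_4)\prod_{i=1}^4T_{i\sigma(i)}(x_i,x_{\sigma(i)}),
\]
where $\sigma$ runs over the nine permutations of $\{1,2,3,4\}$ without fixed points. The permutation $(12)(34)$ gives the square of the mean. We show that each of the other eight contributes at most $\|w\|_{\HS}^2$ in absolute value.

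Four of them are $4$-cycles in which $1$ and $2$ are adjacent. Each gives the trace of a product of four matrices. Two of these are contractions, and the other two have Hilbert--Schmidt norm at most $\|w\|_{\HS}$.

The remaining four exchange $\{1,2\}$ with $\{3,4\}$. View the product of the factors with $i=1,2$ as a matrix indexed by $(x_1,x_2)$ and $(x_3,x_4)$. It is a tensor product of contractions, possibly composed with the flip, and hence is a contraction on $\ell^2(E^2)$. The same holds for the factors with $i=3,4$. The entrywise product of two contractions is a contraction, and the term in question is its bilinear form evaluated at $(w,w)$.
\end{proof}

Apply Lemma \ref{lem-var} to $\PP_K$ and to $\PP_0$. By Chebyshev's inequality, the event $\{S<-Q/2\}$ has probability at least $1-32/Q$ under $\PP_K$, and at most $32/Q$ under $\PP_0$. Hence $\beta(U,V)\ge1-64/Q$. Theorem \ref{thm-info} is proved. \qed

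\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{cor-WB}]
For $U=(-\infty,0]$ and $V=[n,\infty)$, we have
\[
Q=\sum_{j\ge n}(j-n+1)|\hat f(j)|^4 .
\]
Note that $\sum|\hat f(j)|^4\le1$. So if $\sum j|\hat f(j)|^4$ diverges, then $Q=\infty$ and $\beta(U,V)=1$ for every $n$.

If the series converges, then $Q\to0$ as $n\to\infty$. When $\eps\le f\le1-\eps$, Pinsker's inequality gives $\beta(U,V)\le(C_\eps Q/2)^{1/2}\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-max}]
Put $\Sigma=\sum_{x\ne y}|K(x,y)|^4$. For every $U\subset E$,
\[
\sum_xH(X_x)-\Ent(K)\ge I(X_U;X_{E\setminus U}).
\]
Averaging over a uniformly random $U$ and using Theorem \ref{thm-info}, we see that the left side is at least $\Sigma/4$.

Conversely, $N_\ell(x)$ is nonempty for at most $\ell^2\Sigma$ sites, and $h(x;\emptyset)=H(X_x)$. By Theorem \ref{thm-local}, the left side is at most $\ell^2\Sigma+C|E|(\log\ell)^{-c}$ for every $\ell\ge2$.
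\end{proof}

For example, let $f$ have bounded variation and satisfy $\eps\le f\le1-\eps$. Then $\hat f(n)=O(1/n)$, so $\PP^f$ is weak Bernoulli with coefficients $O(1/n)$. This includes symbols with jumps, for which $\sum n|\hat f(n)|^2=\infty$.

Two questions remain open. We do not know the exact criterion for the weak Bernoulli property when $f$ is not bounded away from $0$ and $1$. Nor do we know the optimal rates in Theorems \ref{thm-local} and \ref{thm-stab}; we expect that for $m\equiv1$ the logarithms can be replaced by powers.

\end{document}
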